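\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MZ}{\mathcal{M}_{\mathbb{Z}}}
\newcommand{\voc}{\mathsf{voc}}
\newcommand{\ext}[1]{[\![#1]\!]}

\title{A short proof that test-free Propositional Dynamic Logic\\
       lacks Craig Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Gattinger recently proved that Craig interpolation fails for Propositional
  Dynamic Logic (PDL) without tests.
  We give a simpler proof, based on a different counterexample.
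  Our model is the integer line, where a step moves by at most one.
  In this model every test-free formula in the shared vocabulary defines a finite
  or cofinite set, while an interpolant has to define a half-line.
  Like the original, our example needs no modalities other than $[a]$ and $[a^*]$.
  It also refutes the Beth property.
\end{abstract}

\section{Introduction}

Propositional Dynamic Logic (PDL)~\cite{FL79} has one modality for each program,
where programs are built from atomic programs and tests by choice, composition and
iteration.
Tests let a formula inspect the states along a path.
For instance, $[(\lnot p?;a)^*]\lnot q$ says that no $a$-path arrives at a
$q$-state without having passed a $p$-state earlier.

A logic has Craig interpolation if for each valid implication $\phi\to\psi$ there
is a formula $\theta$ in the vocabulary shared by $\phi$ and $\psi$ that makes
$\phi\to\theta$ and $\theta\to\psi$ valid.
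Full PDL has this property by a theorem of Borzechowski et al.~\cite{BGH26}.
Its test-free fragment does not, as Gattinger~\cite{Gat26} showed.

This note proves Gattinger's theorem again.
The idea is to put a $p$-state and a $q$-state next to each other on an infinite
line.
With an auxiliary letter, a test-free formula can enforce that one of the two is
met before the other.
Without auxiliary letters, it cannot tell the far left of the line from the far
right.

Section~\ref{sec:related} compares our argument with earlier ones, and
Section~\ref{sec:basics}, which experts can skip, fixes notation.
The implication is given in Section~\ref{sec:overview} and the model in
Section~\ref{sec:model}, where the proof is completed.
Section~\ref{sec:method} says how the example was found.

\section{Related Work}\label{sec:related}

The only earlier proof of the theorem that we know is the one in~\cite{Gat26}.
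We keep its plan of satisfying two jointly inconsistent sets of formulas in a
single model, and its device of imitating a while-loop by passing a private letter
along paths.
The model there consists of two infinite chains and two further states.
To show that no interpolant exists, programs are described by their sets of
execution lengths, the two chains are related by a bisimulation, and an induction
that keeps track of modal depth matches the states reachable in $n$ steps, for four
ranges of $n$ and in both directions.
Here Lemma~\ref{l:cofinite} replaces these three steps.
A program is described by a single number, and bisimulation, modal depth and the
matching of states are not needed.

Berman and Paterson~\cite{BP81} proved that tests add expressive power to PDL.
The idea of choosing a model on which test-free iteration loses track of its
position goes back to them.
Similarly, expressivity proofs in dynamic epistemic logic use that common knowledge
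is just the global modality on a long connected symmetric model;
see~\cite{BMS22} and the hairpin models in~\cite[Chapter~8]{DHK07}.
The algebra of finite and cofinite sets is a familiar tool from the theory of
general frames~\cite{BRV01}.

The Beth property, and with it interpolation, was refuted by Maksimova~\cite{Mak91}
for temporal logics with ``next'', and by Studer~\cite{Stu09}, who adapted her
proof, for common knowledge.
Those languages do not have arbitrary test-free programs such as $(a;a)^*$.
None of the results mentioned in this section is used in our proof.

\section{Basics}\label{sec:basics}

Our notation is close to that of~\cite{Gat26}.

\begin{definition}
  With $p$ ranging over proposition letters and $a$ over atomic programs, the
  \emph{test-free} formulas and programs are generated by
  \[
    \phi ::= \bot \mid p \mid \lnot\phi \mid \phi\land\phi \mid [\alpha]\phi
    \qquad\qquad
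    \alpha ::= a \mid \alpha\cup\alpha \mid \alpha;\alpha \mid \alpha^* .
  \]
  We use the standard Boolean abbreviations and write $\langle\alpha\rangle$ for
  $\lnot[\alpha]\lnot$.
  The letters and atomic programs that occur in $\phi$ form its \emph{vocabulary}
  $\voc(\phi)$.
\end{definition}

\begin{definition}
  A \emph{Kripke model} is a set $W$ of states with a relation
  $R_a\subseteq W\times W$ for each atomic program $a$ and a set $V(p)\subseteq W$
  for each letter $p$.
  The relations $R_{\alpha\cup\beta}$ and $R_{\alpha;\beta}$ are the union and the
  composition of $R_\alpha$ and $R_\beta$, and $R_{\alpha^*}$ is the reflexive
  transitive closure of $R_\alpha$.
  \emph{Truth sets} are given by $\ext{\bot}=\varnothing$, $\ext{p}=V(p)$,
  $\ext{\lnot\phi}=W\setminus\ext{\phi}$,
  $\ext{\phi\land\psi}=\ext{\phi}\cap\ext{\psi}$ and
  \[
    \ext{\,[\alpha]\phi\,}
    =\{x\in W \mid y\in\ext{\phi} \text{ whenever } (x,y)\in R_\alpha\}.
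  \]
  We write $x\Vdash\phi$ for $x\in\ext{\phi}$, and $x\Vdash\Gamma$ if this holds
  for all $\phi\in\Gamma$.
  A formula is \emph{valid} if it holds at every state of every model.
\end{definition}

\begin{definition}
  A formula $\theta$ is an \emph{interpolant} for a valid implication $\phi\to\psi$
  if $\voc(\theta)\subseteq\voc(\phi)\cap\voc(\psi)$ and both $\phi\to\theta$ and
  $\theta\to\psi$ are valid.
  \emph{Craig interpolation} for test-free PDL is the statement that every valid
  test-free implication has a test-free interpolant.
\end{definition}

\section{Counterexample and Overview}\label{sec:overview}

Our counterexample is the implication $\bigwedge\Gamma_1\to\lnot\bigwedge\Gamma_2$,
where
\begin{align*}
  \Gamma_1 &:= \bigl\{\, s,\ \ [a^*]\bigl(s\to(\lnot q\land(p\lor[a]s))\bigr)\,\bigr\},\\
  \Gamma_2 &:= \bigl\{\, t,\ \ [a^*]\bigl(t\to(\lnot p\land(q\lor[a]t))\bigr),
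               \ \ \langle a^*\rangle p\,\bigr\}.
\end{align*}
The shared vocabulary is $\{a,p,q\}$.
Informally, $s$ avoids $q$ and spreads until it meets $p$, while $t$ avoids $p$ and
spreads until it meets $q$.

The proof has three steps.
\begin{enumerate}
\item[(1)] The implication is valid (Lemma~\ref{l:valid}).
\item[(2)] In a model on the integers, $\Gamma_1$ holds at all $x\le 0$ and
  $\Gamma_2$ at all $x\ge 1$ (Lemma~\ref{l:sat}).
\item[(3)] In that model, test-free formulas in the shared vocabulary define only
  finite and cofinite sets (Lemma~\ref{l:cofinite}), so none of them separates the
  two half-lines.
\end{enumerate}

\begin{lemma}\label{l:valid}
  The implication $\bigwedge\Gamma_1\to\lnot\bigwedge\Gamma_2$ is valid.
\end{lemma}
\begin{proof}
  Suppose $w\Vdash\Gamma_1\cup\Gamma_2$ in some model.
  If a state reachable from $w$ by $a$-steps satisfies $s\land t$, then by the two
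  $[a^*]$-formulas it satisfies $\lnot q\land\lnot p$, and hence also
  $[a]s\land[a]t$.
  Since $w\Vdash s\land t$, induction on the number of steps shows that every
  reachable state satisfies $s\land t$, and therefore $\lnot p$.
  This contradicts $w\Vdash\langle a^*\rangle p$.
\end{proof}

\section{Countermodel and Proofs}\label{sec:model}

\begin{definition}
  The model $\MZ$, drawn in Figure~\ref{fig:model}, has the integers as states,
  the relation $R_a:=\{(x,y) : |x-y|\le 1\}$, and the valuation
  \[
    V(p):=\{0\},\qquad V(q):=\{1\},\qquad
    V(s):=\{x : x\le 0\},\qquad V(t):=\{x : x\ge 1\}.
  \]
  All other letters and atomic programs are interpreted by the empty set.
\end{definition}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[>=stealth,
    st/.style={draw,circle,minimum size=8mm,inner sep=0pt,font=\small}]
    \foreach \i/\n/\lab/\col in
      {1/-2/s/blue, 2/-1/s/blue, 3/0/{s,p}/blue, 4/1/{t,q}/red, 5/2/t/red, 6/3/t/red} {
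      \node[st,fill=\col!12] (n\i) at (1.6*\i,0) {$\n$};
      \node[anchor=base] at (1.6*\i,-0.85) {$\lab$};
      \path (n\i) edge[loop above] (n\i);
    }
    \node (n0) at (0,0) {$\cdots$};
    \node (n7) at (11.2,0) {$\cdots$};
    \foreach \i/\j in {0/1,1/2,2/3,3/4,4/5,5/6,6/7} {\draw[<->] (n\i) -- (n\j);}
  \end{tikzpicture}
  \caption{The model $\MZ$. Blue states satisfy $\Gamma_1$ and red states satisfy
    $\Gamma_2$.}\label{fig:model}
\end{figure}

\begin{lemma}\label{l:sat}
  In $\MZ$, every $x\le 0$ satisfies $\Gamma_1$ and every $x\ge 1$ satisfies
  $\Gamma_2$.
\end{lemma}
\begin{proof}
  The letters $s$ and $t$ hold where required by definition.
  No $s$-state satisfies $q$, and the only $s$-state with a successor outside
  $V(s)$ is $0$, where $p$ holds.
  No $t$-state satisfies $p$, and the only $t$-state with a successor outside
  $V(t)$ is $1$, where $q$ holds.
  Thus both $[a^*]$-formulas are true everywhere.
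  So is $\langle a^*\rangle p$, because $0$ is reachable from every state.
\end{proof}

The next lemma is where the absence of tests matters.

\begin{lemma}\label{l:cofinite}
  In $\MZ$, the truth set of every test-free formula $\phi$ with
  $\voc(\phi)\subseteq\{a,p,q\}$ is finite or cofinite.
\end{lemma}
\begin{proof}
  For $k\in\{1,2,\ldots\}\cup\{\infty\}$ let $D_k:=\{(x,y)\in\Z^2 : |x-y|\le k\}$.
  Then
  \[
    R_a=D_1,\qquad D_k\cup D_l=D_{\max(k,l)},\qquad
    D_k\mathbin{;}D_l=D_{k+l},\qquad D_k^*=D_\infty ,
  \]
  so every test-free program over $a$ denotes some $D_k$.

  Now use induction on $\phi$.
  The truth sets of $\bot$, $p$ and $q$ are finite, and the family of finite or
  cofinite sets is closed under complements and finite intersections.
  It remains to treat $\phi=[\alpha]\psi$, say with $R_\alpha=D_k$.
  If $k=\infty$, then $R_\alpha=\Z^2$, so $\ext{\phi}$ is $\varnothing$ or $\Z$.
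  If $k<\infty$, then
  \[
    \ext{\phi}=\bigcap_{d=-k}^{k}\bigl(\ext{\psi}+d\bigr)
  \]
  is a finite intersection of translates of $\ext{\psi}$, each of which is finite
  or cofinite by the induction hypothesis.
\end{proof}

\begin{theorem}[Gattinger]\label{t:main}
  Craig interpolation fails for test-free PDL.
\end{theorem}
\begin{proof}
  The test-free implication $\bigwedge\Gamma_1\to\lnot\bigwedge\Gamma_2$ is valid
  by Lemma~\ref{l:valid}.
  Suppose it has a test-free interpolant $\theta$, so that
  $\voc(\theta)\subseteq\{a,p,q\}$.
  By Lemma~\ref{l:sat}, in $\MZ$ the formula $\theta$ is true at all $x\le 0$ and
  false at all $x\ge 1$.
  Its truth set is thus neither finite nor cofinite, contrary to
  Lemma~\ref{l:cofinite}.
\end{proof}

Only the modalities $[a]$ and $[a^*]$ occur in the implication.
As in~\cite{Gat26}, interpolation therefore fails for every fragment of test-free
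PDL that contains basic modal logic with these two modalities.
We close with two variations, neither of which is needed for the theorem.

\begin{remark}[One shared letter]
  The example in~\cite{Gat26} has three letters, one of them shared.
  To get the same numbers, substitute simultaneously
  $p\land\lnot\langle a\rangle[a]p$ for $p$ and $[a]p$ for $q$ in $\Gamma_1$ and
  $\Gamma_2$.
  Substitution preserves validity.
  In the model, change $V(p)$ to $\{0,2,3,4\}$ and $V(t)$ to $\{x : x\ge 3\}$.
  The two substituted formulas then define $\{0\}$ and $\{3\}$, so the proof of
  Lemma~\ref{l:sat} goes through with $3$ in place of $1$.
  Lemma~\ref{l:cofinite} still holds because $V(p)$ is finite, and the same
  contradiction follows.
\end{remark}

\begin{remark}[The Beth property]
  Let $\delta(s)$ be the conjunction of $\langle a^*\rangle p$ and the two
  $[a^*]$-formulas of Section~\ref{sec:overview}, with $\lnot s$ in place of $t$.
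  A state satisfying $\delta(s)\land\delta(s')\land s\land\lnot s'$ would satisfy
  $\Gamma_1\cup\Gamma_2$ once $t$ is interpreted as $\lnot s'$.
  By Lemma~\ref{l:valid} and symmetry,
  $(\delta(s)\land\delta(s'))\to(s\leftrightarrow s')$ is therefore valid, that is,
  $\delta(s)$ defines $s$ implicitly.
  By the proof of Lemma~\ref{l:sat}, $\delta(s)$ holds throughout $\MZ$.
  But by Lemma~\ref{l:cofinite} no test-free formula over $\{a,p,q\}$ is equivalent
  to $s$ in $\MZ$.
  Hence $s$ has no explicit definition, and test-free PDL also lacks the Beth
  property.
\end{remark}

\section{Methodology}\label{sec:method}

The proof and this text were produced by an LLM (Claude) that was asked to simplify
the argument of~\cite{Gat26}.
An intermediate version used a directed cycle whose length was a prime larger than
the supposed interpolant, in the spirit of~\cite{BP81}.
Adding a loop at each state made primality unnecessary.
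Allowing steps in both directions then made it possible to replace all the cycles
by one infinite line.
Unlike the proof in~\cite{Gat26}, ours has not been formalized in Lean.

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{BGH+26}

\bibitem[BGH+26]{BGH26}
  Manfred Borzechowski, Malvin Gattinger, Helle Hvid Hansen, Revantha Ramanayake,
  Francisco Trucco Dalmas and Yde Venema.
  Propositional Dynamic Logic has Craig Interpolation: a tableau-based proof.
  \emph{Logical Methods in Computer Science}, accepted, 2026. arXiv:2503.13276.

\bibitem[BMS22]{BMS22}
  Alexandru Baltag, Lawrence S. Moss and S{\l}awomir Solecki.
  Logics for Epistemic Actions: Completeness, Decidability, Expressivity.
  2022. arXiv:2203.06744.

\bibitem[BP81]{BP81}
  Francine Berman and Michael Paterson.
  Propositional dynamic logic is weaker without tests.
  \emph{Theoretical Computer Science} 16(3):321--328, 1981.

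\bibitem[BRV01]{BRV01}
  Patrick Blackburn, Maarten de Rijke and Yde Venema.
  \emph{Modal Logic}. Cambridge University Press, 2001.

\bibitem[DHK07]{DHK07}
  Hans van Ditmarsch, Wiebe van der Hoek and Barteld Kooi.
  \emph{Dynamic Epistemic Logic}. Synthese Library 337, Springer, 2007.

\bibitem[FL79]{FL79}
  Michael J. Fischer and Richard E. Ladner.
  Propositional dynamic logic of regular programs.
  \emph{Journal of Computer and System Sciences} 18(2):194--211, 1979.

\bibitem[Gat26]{Gat26}
  Malvin Gattinger.
  Propositional Dynamic Logic without tests does not have Craig Interpolation.
  November 2026. arXiv:2611.16759.

\bibitem[Mak91]{Mak91}
  Larisa Maksimova.
  Temporal logics of ``the next'' do not have the Beth property.
  \emph{Journal of Applied Non-Classical Logics} 1(1):73--76, 1991.

\bibitem[Stu09]{Stu09}
  Thomas Studer.
  Common knowledge does not have the Beth property.
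  \emph{Information Processing Letters} 109(12):611--614, 2009.

\end{thebibliography}

\end{document}
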